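\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\title{Toric Degenerations of Rank One Fano Threefolds via Nodal Linear Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ilten, Lewis, and Przyjalkowski proved that the seventeen families of smooth Fano threefolds of Picard rank one degenerate to the toric varieties of their weak Landau--Ginzburg models. We give a short proof which can be checked by hand. The formula for each model exhibits its toric variety as a complete intersection in a larger toric variety. The general complete intersection of the same degrees is a Fano threefold of Picard rank one with at most nodes.
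\end{abstract}

\section*{Introduction}

Mirror symmetry is expected to attach to a smooth Fano threefold $X$ a Laurent polynomial $f$ whose periods compute Gromov--Witten invariants of $X$. The Newton polytope of $f$ should have a meaning as well: $X$ ought to degenerate to the toric variety $T_f$ whose fan is spanned by its faces. For the seventeen families of Picard rank one, Przyjalkowski \cite{Prz} found the polynomials of Table \ref{table} and showed that they are weak Landau--Ginzburg models. Ilten, Lewis, and Przyjalkowski then constructed the degenerations \cite[Theorem 3.1]{ILP}. The purpose of this article is to give a simpler proof of their result.

\begin{mainthm}[Theorem \ref{thm:main}]
Let $X$ be a smooth Fano threefold of Picard rank one and $f$ its polynomial in Table \ref{table}. Then $f$ is a weak Landau--Ginzburg model for $X$, and $X$ degenerates to $T_f$.
\end{mainthm}

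As in \cite{ILP}, the first assertion is quoted from \cite{Prz}, and the work lies in the second. The proof in \cite{ILP} combines four arguments. Weighted complete intersections are treated by Altmann's toric deformations \cite{Alt}. Degrees $10$ to $16$ use degenerations to unobstructed Stanley--Reisner schemes \cite{CI}. Degree $18$ needs computer calculations of the Hilbert scheme at two points. Degrees $22$ and $40$ rest on Galkin's classification of small toric degenerations \cite{Gal}.

We replace these by one construction. Giving names to subexpressions of $f$ embeds $T_f$ as a complete intersection in a toric variety $W$, and we move its equations. In ten cases $W$ is a weighted projective space and the result is a smooth member of the required family. In the other seven the result is a nodal Fano threefold, whose degree and Picard rank are read off from polytopes. Namikawa's theorem smooths it, and these invariants identify the family. The key observation concerns degrees $10$ to $18$. There the polynomial is, up to a monomial, a product of factors supported on the unit cube (in degree $14$, a companion polynomial with the same $W$ is). This leaves no room for singularities worse than nodes.

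Both steps have precedents. Our embedding lemma, which we prove directly, is a variant of constructions of Altmann \cite{Alt} and Mavlyutov \cite{Mav}. Its hypothesis is essentially that of the amenable collections of Doran and Harder \cite{DH}; see also \cite{CKP} and \cite{Pri}. Identifying a smoothing from the parallelogram faces of a polytope is the method of Galkin \cite{Gal} for toric threefolds, and of Batyrev and Kreuzer \cite{BK} for hypersurfaces in toric fourfolds. Our contribution is to show that the two steps together reach every variety $T_f$ in the table. Corti, Hacking, and Petracci \cite{CHP} smooth a far larger class of Gorenstein toric Fano threefolds, also by way of nodal ones, using the deformation theory of partial resolutions. None of that theory is needed here. The paper \cite{ILP} also contains an independent theorem on the Picard ranks of the fibers of $f$, which we do not discuss.

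Section \ref{sec:prelim} fixes notation and states the general results we quote. Section \ref{sec:degen} gives the construction and applies it to the table. Section \ref{sec:main} deduces the theorem.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|l|l|}
\hline
No. & Index & Degree & General member & Polynomial $f$\\
\hline
1&1&2&$(6)\subset\PP(1,1,1,1,3)$&$(x+y+z+1)^6/xyz$\\
2&1&4&$(4)\subset\PP^4$&$(x+y+z+1)^4/xyz$\\
3&1&6&$(2,3)\subset\PP^5$&$(x+1)^2(y+z+1)^3/xyz$\\
4&1&8&$(2,2,2)\subset\PP^6$&$(x+1)^2(y+1)^2(z+1)^2/xyz$\\
5&1&10&$X_{10}$&$(1+x+y+z+xy+xz+yz)^2/xyz$\\
6&1&12&$X_{12}$&$(x+y+z+1)(x+z+1)(y+z)(z+1)/xyz$\\
7&1&14&$X_{14}$&$(x+y+z+1)^2/x$\\
&&&&$\quad+\,(x+y+z+1)(y+z+1)(z+1)^2/xyz$\\
8&1&16&$X_{16}$&$(x+y+z+1)(x+1)(y+1)(z+1)/xyz$\\
9&1&18&$X_{18}$&$(x+y+z+xy+xz+yz+xyz)$\\
&&&&$\quad\cdot\,(x+y+z)/xyz$\\
10&1&22&$X_{22}$&$(z+1)(x+y+1)(xy+z)/xyz$\\
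&&&&$\quad+\,xy/z+z+3$\\
11&2&8&$(6)\subset\PP(1,1,1,2,3)$&$(x+y+1)^6/xy^2z+z$\\
12&2&16&$(4)\subset\PP(1,1,1,1,2)$&$(x+y+1)^4/xyz+z$\\
13&2&24&$(3)\subset\PP^4$&$(x+y+1)^3/xyz+z$\\
14&2&32&$(2,2)\subset\PP^5$&$(x+1)^2(y+1)^2/xyz+z$\\
15&2&40&$V_5$&$x+y+z+1/x+1/y+1/z+xyz$\\
16&3&54&$(2)\subset\PP^4$&$(x+1)^2/xyz+y+z$\\
17&4&64&$\PP^3$&$x+y+z+1/xyz$\\
\hline
\end{tabular}
\caption{The seventeen families and their Laurent polynomials}\label{table}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Polytopes and Graded Rings}

We work over $\CC$ and use \cite{CLS} for toric geometry. Laurent monomials are identified with their exponent vectors. Let $N=\ZZ^3$ be the lattice of monomials in $x,y,z$, and let $M$ be its dual. Suppose that the Newton polytope $\Delta_f$ of $f\in\CC[N]$ has the origin in its interior. We put
$$
\Delta_f^*=\{u\in M_\QQ\mid u\geq -1\text{ on }\Delta_f\},\qquad
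R_f=\bigoplus_{n\geq0}\ \bigoplus_{u\in n\Delta_f^*\cap M}\CC\chi^{(u,n)},\qquad
T_f=\Proj R_f .
$$
The fan of $T_f$ consists of the cones over the proper faces of $\Delta_f$. In \cite{ILP} this variety is denoted by $\widetilde\PP(\Delta_f^*)$. The polytope $\Delta_f$ is \emph{reflexive} if the vertices of $\Delta_f^*$ lie in $M$.

More generally, let $\Lambda$ be a lattice, $\sigma\subset\Lambda_\QQ$ a pointed polyhedral cone of full dimension, and $c\in\Lambda$ a primitive vector in its interior. Grade $R=\CC[\sigma^\vee\cap\Lambda^*]$ by $\deg\chi^u=u(c)$. Then $\Proj R$ is the toric variety with lattice $\Lambda/\ZZ c$ whose cones are the images of the proper faces of $\sigma$. By Hochster's theorem, $R$ is Cohen--Macaulay.

\subsection{Fano Threefolds and Their Smoothings}

By Iskovskikh's classification \cite{IP}, the smooth Fano threefolds of Picard rank one form seventeen irreducible families, distinguished by the index and the degree $(-K)^3$. Fix such a family $\FF$ and a large integer $m$. Let $\HH_m$ be the closure in the Hilbert scheme of the locus of members of $\FF$ embedded by the complete linear system $|-mK|$. It is irreducible.

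We say that $X\in\FF$ \emph{degenerates} to $T$ if $X$ and $T$ are fibers of a flat projective family over a smooth connected curve whose general fiber belongs to $\FF$.

A Laurent polynomial $f$ with the origin interior to $\Delta_f$ is a \emph{weak Landau--Ginzburg model} for $X$ if two conditions hold. First, after a constant is added to $f$, the constant terms of its powers are the coefficients of the fundamental term of the regularized $I$-series of $X$. Second, the pencil $f$ has a fiberwise Calabi--Yau compactification. These conditions enter only through the following result.

\begin{thm}[{\cite[Theorem 18]{Prz}}]\label{thm:lg}
Each polynomial in Table \ref{table} is a weak Landau--Ginzburg model for the threefolds in its row.
\end{thm}

We also use two general theorems. The first already underlies \cite{Gal}, and hence the proof in \cite{ILP}. The second is a Lefschetz hyperplane theorem.

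\begin{thm}[{\cite[Theorem 11]{Nam}, \cite{JR}}]\label{thm:smooth}
A Fano threefold with Gorenstein terminal singularities, in particular one with only nodes, has a smoothing. The smooth fibers are Fano threefolds with the same Picard rank, index, and degree.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{RS}}]\label{thm:lef}
Let $W$ be a normal projective variety of dimension at least four, and $Y$ a general member of an ample base point free linear system. Then restriction $\Cl(W)\to\Cl(Y)$ is an isomorphism.
\end{thm}

\section{Constructing the Toric Degenerations}\label{sec:degen}

\subsection{Complete Intersections from Substitutions}

\begin{defn}
A \emph{configuration} in a lattice $\Lambda$ of rank $k+4$ consists of nonempty finite sets $A_0,\ldots,A_k\subset\Lambda$ and a primitive vector $c\in\Lambda$ such that:
\begin{itemize}
\item there are $t_0,\ldots,t_k\in\Lambda^*$ with $t_i=\delta_{ij}$ on $A_j$;
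\item the cone $\sigma$ generated by $A=\bigcup A_i$ has full dimension and has $c$ in its interior.
\end{itemize}
We write $R=\CC[\sigma^\vee\cap\Lambda^*]$, graded by $c$, and put $W=\Proj R$ and $d_i=t_i(c)>0$.
\end{defn}

\begin{defn}
For $0\leq i\leq k$, let $g_i\in\ZZ[x^{\pm1},y^{\pm1},z^{\pm1},s_{i+1},\ldots,s_k]$ have positive coefficients. Let $f$ be obtained from $g_0$ by substituting $s_1=g_1,\ldots,s_k=g_k$ in this order. A configuration \emph{presents} $f$ if $\Lambda/\ZZ c$ can be identified with the lattice of Laurent monomials in $x,y,z,s_1,\ldots,s_k$ so that $A_0$ maps onto the set of monomials of $g_0$, and $A_i$ onto that of $g_i/s_i$ for $i\geq1$.
\end{defn}

Each substitution corresponds to one binomial equation.

\begin{lemma}\label{lem:embed}
If a configuration presents $f$, then there are $b_1,\ldots,b_k\in R$ of degrees $d_1,\ldots,d_k$ with $\Proj R/(b_1,\ldots,b_k)\cong T_f$. If $d_0=1$, then $R/(b_1,\ldots,b_k)\cong R_f$ as graded rings.
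\end{lemma}

\begin{proof}
Suppose that $k=0$. Projection along $c$ maps the hyperplane $t_0=1$ isomorphically onto $N_\QQ$ and takes $\conv A_0$ to $\Delta_f$. So the fan of $W$ is that of $T_f$. If $d_0=1$, this projection and $t_0$ identify $\Lambda$ with $N\oplus\ZZ$, the cone $\sigma$ with the cone over $\Delta_f\times\{1\}$, and $c$ with $(0,1)$. Hence $R=R_f$.

Now let $k\geq1$, and let $h\in\Lambda^*$ be the exponent of $s_1$. It is nonnegative on $A_0$, equals $-1$ on $A_1$, and vanishes on $A_2,\ldots,A_k$ and $c$. Therefore the cone $\sigma'=\sigma\cap h^\perp$ is generated by $A_2,\ldots,A_k$ and
$$
A_0'=\{a+a_1+\cdots+a_{h(a)}\mid a\in A_0,\ a_j\in A_1\}.
$$
All coefficients are positive, so $A_0'$ maps onto the set of monomials of $g_0|_{s_1=g_1}$. Thus $A_0',A_2,\ldots,A_k$ and $c$ form a configuration in $\ker h$ which presents $f$, with degrees $d_0,d_2,\ldots,d_k$. Let $R'$ be its ring. Both $t_1$ and $t_1+h$ lie in $\sigma^\vee$, and
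$$
b_1=\chi^{t_1}-\chi^{t_1+h}
$$
is an element of degree $d_1$ in the kernel of the restriction map $R\to R'$. By induction it suffices to show that $R/(b_1)\to R'$ is an isomorphism.

Let $u'$ be a lattice point of $(\sigma')^\vee$. Its extensions to $\Lambda$ differ by multiples of $h$, so exactly one of them, say $u_0$, has minimum $0$ on $A_1$. Choose $a_1\in A_1$ with $u_0(a_1)=0$. For $a\in A\setminus A_1$ we have $u_0(a)=u'(a+h(a)a_1)\geq0$, so $u_0\in\sigma^\vee$. Any extension of $u'$ lying in $\sigma^\vee$ has the form $u=u_0-nh$ with $n=\min_{A_1}u\geq0$. Then $u-nt_1\in\sigma^\vee$, and
$$
\chi^u=\chi^{u-nt_1}(\chi^{t_1})^n\equiv\chi^{u-nt_1}(\chi^{t_1+h})^n=\chi^{u_0}\pmod{b_1}.
$$
So the monomials $\chi^{u_0}$ span $R/(b_1)$, and they map bijectively to a basis of $R'$.
\end{proof}

From now on, $Y\subset W$ denotes the subscheme cut out by general elements of $R$ of degrees $d_1,\ldots,d_k$.

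\begin{cor}\label{cor:degen}
Let a configuration present $f$. Then $T_f$ is a flat limit of the schemes $Y$. Suppose moreover that $Y$ is a Gorenstein Fano threefold with $-K_Y=\OO_Y(d_0)$ which belongs to $\FF$ or has a smoothing in $\FF$. Then every $X\in\FF$ degenerates to $T_f$.
\end{cor}

\begin{proof}
The tuples which cut out a scheme of dimension three form an open subset $B$ of the vector space $R_{d_1}\times\cdots\times R_{d_k}$, and $(b_1,\ldots,b_k)\in B$. Since $R$ is Cohen--Macaulay, these tuples are regular sequences. Their quotient rings thus have the same Hilbert function, and the family over $B$ is flat.

For large and divisible $m$, the sheaf $\OO(md_0)$ is very ample and has no higher cohomology on any fiber. Embed the fibers by its complete linear system. The sections of $-mK_Y$ extend to a smoothing, so $[Y]\in\HH_m$. As $B$ is irreducible and $\HH_m$ is closed, $[T_f]\in\HH_m$ as well. Now join $[X]$ to $[T_f]$ by an irreducible curve in $\HH_m$ and normalize it.
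\end{proof}

\begin{ex}[Numbers 1--4, 11--14, 16, and 17]\label{ex:ci}
Let $g_1,\ldots,g_k$ be the expressions in parentheses in the formula for $f$, and let $g_0$ be the result of replacing them by $s_1,\ldots,s_k$. The $k+4$ monomials of $g_0,g_1/s_1,\ldots,g_k/s_k$ generate the lattice of all Laurent monomials, and so satisfy a single relation. For number 11 it is
$$
\frac{s_1^6}{xy^2z}\cdot z\cdot\frac{x}{s_1}\cdot\Big(\frac{y}{s_1}\Big)^2\cdot\Big(\frac1{s_1}\Big)^3=1 .
$$
The exponent vectors $c$ of these relations are listed below, with semicolons separating the $g_i$.
$$
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
1:&(1;1,1,1,3)&11:&(1,1;1,2,3)&16:&(1,1,1;1,1)\\
2:&(1;1,1,1,1)&12:&(1,1;1,1,2)&17:&(1,1,1,1)\\
3:&(1;1,1;1,1,1)&13:&(1,1;1,1,1)&&\\
4:&(1;1,1;1,1;1,1)&14:&(1,1;1,1;1,1)&&
\end{array}
$$
The standard basis of $\ZZ^{k+4}$, divided into these blocks, forms with $c$ a configuration presenting $f$. Here $W$ is the weighted projective space $\PP(c)$, and $d_i$ is the sum of the weights in block $i$. So $Y$ is the general member shown in Table \ref{table}, and $-K_Y=\OO_Y(d_0)$ by adjunction.
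\end{ex}

\subsection{Degeneration via a Nodal Threefold}

Let $f=F_0\cdots F_k/xyz$, where the $F_i\in\ZZ[N]$ have positive coefficients and the origin is interior to $\Delta_f$. Let $\Lambda$ be the lattice of monomials in $x,y,z,\tau_0,\ldots,\tau_k$, and put
$$
A_i=\{\text{monomials of }\tau_iF_i\},\qquad c=\tau_0\cdots\tau_k\,xyz,\qquad P=\conv A .
$$
This is a configuration, with $t_i$ the exponent of $\tau_i$. Indeed, $(1,1,1)$ is interior to $\sum\Delta_{F_i}$, so it is a sum of relative interior points of the $\Delta_{F_i}$, and therefore $c$ is interior to $\sigma$. We call it the \emph{Cayley configuration}. All $d_i$ equal $1$. It presents $f$ by means of
$$
g_0=\frac{s_1\cdots s_kF_0}{xyz},\qquad g_i=F_i,\qquad
\tau_0\mapsto\frac{s_1\cdots s_k}{xyz},\qquad \tau_i\mapsto\frac1{s_i}\qquad(i\geq1).
$$

Call $\varphi:A\to\QQ$ \emph{balanced} if $\varphi(a)+\varphi(a')=\varphi(b)+\varphi(b')$ whenever $[a,a']$ and $[b,b']$ are the diagonals of a parallelogram face of $P$. Linear forms on $\Lambda_\QQ$ restrict to balanced functions.

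\begin{prop}\label{prop:nodal}
Suppose that a Cayley configuration has the following properties.
\begin{enumerate}
\item[(i)] $\Delta_f$ is reflexive.
\item[(ii)] $A$ is the set of vertices of $P$, and the boundary of $P$ has no other lattice points.
\item[(iii)] Every balanced function is the restriction of a linear form.
\end{enumerate}
Then $Y$ is a Fano threefold of Picard rank one with at most nodes, and $-K_Y=\OO_Y(1)$. Its degree is $2\ell-4$, where $\ell$ is the number of nonzero lattice points of $\Delta_f^*$. If $A$ generates $\Lambda$, then $Y$ has index one.
\end{prop}

\begin{proof}
By Lemma \ref{lem:embed}, $R_f$ is a quotient of $R$ by elements of degree one. By (i), the degree one elements of $R_f$ have no common zero on $T_f$. Hence those of $R$ have none on $W$, and $\OO_W(1)$ is an ample, base point free line bundle. Looking at the torus fixed points, we see that each facet of $\sigma$ lies in $u^\perp$ for some $u\in\Lambda^*$ with $u(c)=1$. For such $u$, the projection $\ker u\to\Lambda/\ZZ c$ is an isomorphism. So the cones of $W$, with their lattices, are the cones over the proper faces of $P$, which lies at height $t_0+\cdots+t_k=1$.

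By (ii), the invariant prime divisors $D_a$ of $W$ are indexed by $a\in A$. Since $\chi^u$ is a rational section of $\OO_W(u(c))$, we have
\begin{equation}\label{eq:div}
\sum_{a\in A}u(a)D_a\sim\OO_W(u(c))\qquad\text{for all }u\in\Lambda^*.
\end{equation}
Taking $u=t_0+\cdots+t_k$ gives $-K_W=\OO_W(k+1)$.

A lattice polygon whose only lattice points are its vertices is a unimodular triangle or a unit square. So by (ii), $W$ is smooth along all orbits of codimension at most three, except those given by parallelogram faces, along which it is transversally a node. By Bertini's theorem, $Y$ is transversal to every orbit. It therefore misses the orbits of codimension greater than three, and by ampleness it meets each orbit of codimension three. Thus $Y$ is smooth apart from nodes, and every parallelogram face contributes at least one node. As an ample complete intersection $Y$ is connected, and adjunction gives $-K_Y=\OO_Y(1)$.

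Applying Theorem \ref{thm:lef} $k$ times, we find that any Cartier divisor $D$ on $Y$ is linearly equivalent to $\sum\varphi(a)D_a|_Y$ for some $\varphi:A\to\ZZ$. Consider a node coming from a parallelogram with diagonals $[a,a']$ and $[b,b']$. Its analytic local class group is $\ZZ$, in which $D_a,D_{a'}$ have class $1$ and $D_b,D_{b'}$ have class $-1$. So $\varphi$ is balanced, and by (iii) it is the restriction of some $u\in\Lambda^*_\QQ$. Then \eqref{eq:div} gives $D\sim_\QQ-u(c)K_Y$, so the Picard rank is one. If $A$ generates $\Lambda$, then $u$ is integral and $D\sim-u(c)K_Y$, so the index is one.

Finally, $(-K_Y)^3$ is the degree of $\OO(1)$ on $T_f$, that is, the normalized volume of $\Delta_f^*$. The facets of $\Delta_f^*$ have lattice distance one from the origin. So this volume is the number of triangles in a triangulation of the boundary using all $\ell$ lattice points, which is $2\ell-4$ by Euler's formula.
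\end{proof}

\begin{ex}[Numbers 5, 6, 8, 9, and a companion of number 7]\label{ex:cube}
We consider $f_5,f_6,f_8,f_9$ from Table \ref{table}, together with
$$
f_{7'}=(x+y+z+1)(x+y)(y+z)(z+1)/xyz .
$$
Let $F_0,\ldots,F_k$ be the factors of the numerator in the order written, so that $F_0=F_1$ for number 5. Put $P_i=\Delta_{F_i}$. In each case $P_0$ is the standard simplex or the convex hull of seven vertices of the unit cube. Moreover, \emph{every $P_i$ is a face of $P_0$}, possibly $P_0$ itself.

\emph{Condition (i).} We have $\Delta_f^*=\{\psi\leq1\}$, where
$$
\psi(u)=u_1+u_2+u_3-\sum_i\min_{P_i}u .
$$
Each edge of $P_i$ is parallel to a coordinate vector or to a difference of two of them. So $\psi$ is linear on the chambers cut out by the planes $u_j=0$ and $u_j=u_{j'}$. Each chamber is generated by a basis of $M$ chosen from the vectors $\pm e_S$, where $e_S=\sum_{j\in S}e_j$ and $\emptyset\neq S\subset\{1,2,3\}$. Here are the values of $\psi$ on these vectors.
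$$
\begin{array}{c|ccccccc|ccccccc|c}
&\multicolumn{7}{c|}{\psi(e_S)}&\multicolumn{7}{c|}{\psi(-e_S)}&\\
S&1&2&3&12&13&23&123&1&2&3&12&13&23&123&\ell\\
\hline
f_5&1&1&1&2&2&2&3&1&1&1&2&2&2&1&7\\
f_6&1&1&1&2&2&1&2&1&1&3&1&2&2&1&8\\
f_{7'}&1&1&1&1&2&1&1&1&2&2&1&2&2&1&9\\
f_8&1&1&1&2&2&2&3&1&1&1&1&1&1&1&10\\
f_9&1&1&1&2&2&2&1&1&1&1&1&1&1&1&11
\end{array}
$$
All values are positive. So the origin is interior to $\Delta_f$, the nonzero lattice points of $\Delta_f^*$ correspond to the entries $1$, and $\Delta_f^*$ is the convex hull of the points $u/\psi(u)$ with $u=\pm e_S$. To prove reflexivity, it suffices to write each such $u$ with $\psi(u)>1$ as a sum of $\psi(u)$ vectors with entry $1$. For $f_6$ use $e_{123}=e_1+e_{23}$. For $f_{7'}$ use $-e_2=-e_{12}+e_1$ and $-e_3=-e_{123}+e_{12}$. For all remaining entries use $e_S=\sum_{j\in S}e_j$ or $-e_S=-e_{123}+\sum_{j\notin S}e_j$.

\emph{Condition (ii).} This holds because all points of $A$ have coordinates $0$ or $1$.

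\emph{Condition (iii).} Choose four points of $A_0$ as follows. If $P_0$ is the simplex, take all four. Otherwise take the vertex of the cube opposite the missing one, together with its three neighbors. Adding one point from each other $A_i$ gives a basis of $\Lambda$. In particular, $A$ generates $\Lambda$.

After subtracting a linear form, we may assume that a balanced function $\varphi$ vanishes on this basis. Then it vanishes on $A_0$: in the case of the cube, each remaining vertex completes a square face of $P_0$ at the chosen vertex. Now let $[p,q]$ be an edge of $P_i$ with $i\geq1$. It is also an edge of $P_0$, so some $u\in M$ attains its minimum on $P_0$ exactly along $[p,q]$. On the face $\conv(A_0\cup A_i)$ of $P$, the same $u$ attains its minimum exactly on the parallelogram with vertices $\tau_0p,\tau_0q,\tau_iq,\tau_ip$. Hence $\varphi(\tau_ip)=\varphi(\tau_iq)$. It follows that $\varphi$ is constant on $A_i$, and so $\varphi=0$.

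Thus $Y$ has Picard rank one, index one, and degree $10$, $12$, $14$, $16$, or $18$ for $f_5$, $f_6$, $f_{7'}$, $f_8$, or $f_9$, respectively.
\end{ex}

\begin{ex}[Number 7]\label{ex:seven}
The Cayley configuration of $f_{7'}$ also presents $f_7$. Take
$$
g_0=s_1+\frac{s_1s_2}{x}+\frac{s_1s_2s_3}{xy}+\frac{s_1s_2s_3}{xyz},\qquad
g_1=x+s_2,\quad g_2=y+s_3,\quad g_3=z+1 .
$$
Since $g_0=s_1g_1/x+s_1s_2s_3g_3/xyz$, the substitutions turn $g_0$ into $f_7$. Define a homomorphism on $\Lambda$ by
$$
(x,y,z,\tau_0,\tau_1,\tau_2,\tau_3)\mapsto
\Big(\frac{xyz}{s_2s_3},\ \frac{yz}{s_3},\ z,\ \frac{s_1s_2s_3}{xyz},\ \frac{s_2s_3}{s_1yz},\ \frac{s_3}{s_2z},\ \frac1{s_3}\Big).
$$
It sends $\tau_0F_0$ to $g_0$ and $\tau_iF_i$ to $g_i/s_i$, term by term. These terms generate all Laurent monomials, so the homomorphism is surjective. It sends the primitive vector $c=(\tau_0x)(\tau_1y)(\tau_2z)\tau_3$ to $1$, so its kernel is $\ZZ c$.
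\end{ex}

In the last two examples we take $k=0$, after discarding the constant term of $f$. Then $P$ is a copy of $\Delta_f$ at height one, and linear forms on $\Lambda_\QQ$ are affine functions on $\Delta_f$.

\begin{ex}[Number 15]\label{ex:v5}
Let $v_1,v_2,v_3$ be the standard basis of $N$ and $w=(1,1,1)$. Then $\Delta_f$ is the octahedron $\conv\{\pm v_i\}$ with the tetrahedron $\conv\{v_1,v_2,v_3,w\}$ attached. Its nonzero lattice points are its seven vertices. Its facets lie in the planes $\pm a_1\pm a_2\pm a_3=1$ with not all signs positive. This gives (i) and (ii).

Three facets are parallelograms, with diagonals $[v_i,v_j]$ and $[w,-v_l]$ for $\{i,j,l\}=\{1,2,3\}$. So a balanced function which vanishes at the affinely independent points $v_1,v_2,v_3,w$ is zero. This gives (iii). The lattice points of $\Delta_f^*$ are the $23$ points of $\{-1,0,1\}^3$ with coordinate sum at least $-1$. Hence $\ell=22$ and $Y$ has degree $40$.
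\end{ex}

\begin{ex}[Number 10]\label{ex:x22}
Let $v_1,\ldots,v_4$ be the exponents of $x$, $y$, $1/z$, and $z/xy$. They generate $N$ and have sum zero. The exponents of the nonconstant terms of $f$ are the sums $v_S=\sum_{i\in S}v_i$ over the nonempty proper subsets $S\subset\{1,2,3,4\}$ other than $\{1,2\}$.

With $v_{12}$ included, these points are the vertices of the rhombic dodecahedron $\sum[0,v_i]$. This polytope has no other nonzero lattice points, because $\sum\lambda_iv_i\in N$ forces $\lambda_i-\lambda_j\in\ZZ$. Its twelve facets are the parallelograms with diagonals $[v_i,v_{ijl}]$ and $[v_{ij},v_{il}]$. The four neighbors of $v_{12}$ form a parallelogram with diagonals $[v_1,v_2]$ and $[v_{123},v_{124}]$, and $\Delta_f$ is obtained by cutting off $v_{12}$ along it.

Write $u\in M$ as $(u(v_1),\ldots,u(v_4))$. The facets of $\Delta_f$ are then given by $u=-1$, where $u$ is $(-1,-1,1,1)$ or one of the twelve permutations of $(1,-1,0,0)$. So (i) and (ii) hold. On $\Delta_f^*$ we have $|u(v_i)|\leq1$, and each other permutation of $(-1,-1,1,1)$ takes the value $-2$ on $\Delta_f$. Hence $\ell=13$.

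For (iii), let $\varphi$ be balanced and write $\varphi_S=\varphi(v_S)$. Subtracting an affine function, we may assume $\varphi_1=\cdots=\varphi_4=0$. The facets not containing $v_{12}$ give $\varphi_{ijl}=\varphi_{ij}+\varphi_{il}$. The three relations for $\varphi_{134}$ and the three for $\varphi_{234}$ show that all five $\varphi_{ij}$ have a common value $\alpha$. So every $\varphi_{ijl}$ equals $2\alpha$. The new facet gives $4\alpha=\varphi_1+\varphi_2=0$, and $\varphi=0$. Thus Proposition \ref{prop:nodal} applies, and $Y$ has degree $22$.
\end{ex}

\section{The Main Theorem}\label{sec:main}

\begin{thm}[Main Theorem]\label{thm:main}
Let $X$ be a smooth Fano threefold of Picard rank one and $f$ its polynomial in Table \ref{table}. Then $f$ is a weak Landau--Ginzburg model for $X$, and $X$ degenerates to $T_f=\widetilde\PP(\Delta_f^*)$.
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{thm:lg}. For the second we apply Corollary \ref{cor:degen} to the family $\FF$ of $X$. For numbers 1--4, 11--14, 16, and 17, Example \ref{ex:ci} gives a configuration presenting $f$ with $Y\in\FF$.

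For numbers 5--10 and 15, Examples \ref{ex:cube}--\ref{ex:x22} give a configuration which presents $f$ up to its constant term and satisfies Proposition \ref{prop:nodal}. So $Y$ is a Fano threefold with at most nodes and $-K_Y=\OO_Y(1)$. By Theorem \ref{thm:smooth}, it has a smoothing of Picard rank one. This smoothing has the degree of $X$, and for numbers 5--9 it has index one. Only one family of Picard rank one has degree $22$, and only one has degree $40$. In every case, therefore, the smoothing lies in $\FF$.
\end{proof}

\end{document}
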